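\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\C{\mathbb{C}}

\begin{document}

\title[Sendov's conjecture in high degree]{A short proof of Sendov's conjecture for high degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C15, 30C10}

\begin{abstract}
\emph{Sendov's conjecture} says that when the zeroes of a complex polynomial $f$ of degree $n \geq 2$ lie in the closed unit disk, each of them is within distance $1$ of a zero of $f'$. Tao proved this for sufficiently large $n$ in 2020, and it is now known for all $n$. We give a two-page proof of Tao's theorem, valid for $n \geq 200$. It uses the Gauss--Lucas theorem, the Cauchy--Schwarz and arithmetic--geometric mean inequalities, and one integration. The idea is to evaluate $f$ at the centroid of its critical points, weighted by their inverse squared distances from the given zero. The estimates then depend on a single real parameter, and the position of the zero plays no role.
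\end{abstract}

\maketitle

\section{Introduction}

For $z_0 \in \C$ and $r>0$, we write $D(z_0,r)$ for the open disk with centre $z_0$ and radius $r$, and $\overline{D(z_0,r)}$ for its closure. Sendov posed the following problem in 1958; it appears as \cite[Problem 4.5]{hayman}.

\begin{conjecture}[Sendov's conjecture]\label{sendov}
Suppose that the zeroes of a polynomial $f$ of degree $n \geq 2$ lie in $\overline{D(0,1)}$. Then for every zero $\lambda_0$ of $f$, the disk $\overline{D(\lambda_0,1)}$ contains a zero of $f'$.
\end{conjecture}

Brown and Xiang \cite{brown-xiang} settled the degrees $n \leq 8$, Tao \cite{tao} all sufficiently large degrees, and Mazur \cite{mazur} the whole conjecture. The purpose of this paper is to give a short, self-contained proof of Tao's theorem, with an explicit threshold.

\begin{theorem}[Sendov's conjecture in high degree]\label{main}
Conjecture \ref{sendov} holds for every $n \geq 200$.
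\end{theorem}

It is customary to keep the centre of the disk at the origin. We shall put the zero $\lambda_0$ there instead, and prove the following statement.

\begin{theorem}[Main theorem, rigidity form]\label{main-rigid}
Let $f$ be a monic polynomial of degree $n \geq 200$ with $f(0)=0$, whose zeroes lie in some closed disk of radius $1$. Suppose that $f'$ has no zeroes in $D(0,1)$. Then $f(z) = (z-w)^n - (-w)^n$ for some $w$ with $|w|=1$.
\end{theorem}

If $f,\lambda_0$ were a counterexample to Theorem \ref{main}, then Theorem \ref{main-rigid} would apply to a constant multiple of $f(z+\lambda_0)$. It would give a zero of $f'$ at distance exactly $1$ from $\lambda_0$, a contradiction. So it suffices to prove Theorem \ref{main-rigid}, and from now on $f$ satisfies its hypotheses, except in examples and remarks.

Two polynomials, both singled out in \cite{tao}, show what a proof has to contend with.

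\begin{example}[The extremal polynomial]\label{ex-1}
The zeroes of $(z-1)^n - (-1)^n$ lie on the circle $|z-1|=1$ and include $0$. The only critical point is $1$, so the radius in Conjecture \ref{sendov} cannot be reduced.
\end{example}

\begin{example}[A near-counterexample]\label{ex-2}
The zeroes of $z^n-z$ lie in $\overline{D(0,1)}$ and include $0$. The critical points have modulus $n^{-1/(n-1)}$, which falls short of $1$ by only about $(\log n)/n$.
\end{example}

The earlier proofs of the high degree case follow three approaches.

\begin{itemize}
\item Tao \cite{tao} divides the problem according to the position of $\lambda_0$. He uses compactness, potential theory and a refinement of Miller's analysis \cite{miller} near the centre and the boundary of the disk, and work of D\'egot \cite{degot}, Chalebgwa \cite{chalebgwa} and Chijiwa \cite{chijiwa} for the remaining positions. Zhang \cite{zhang-effective} later obtained the explicit threshold $10^{200000}$.
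\item Mazur's computer-assisted proof \cite{mazur}, as reorganised by Tao \cite{tao-digest}, derives a \emph{polar inequality} and an \emph{origin inequality} from four polynomial identities and a product defect estimate, and then shows that the two are incompatible. An \cite{an} reduced the computation in the last step. Borrego-Morell \cite{borrego} carries out that step by hand, and also describes an earlier computer-free treatment by Zhang. Zhang \cite{zhang-quadratic} adapted the method to prove a stronger inequality.
\item Bouthat and Fallat \cite{bouthat-fallat} and Zhang \cite{zhang-borcea} prove Borcea's quadratic variance conjecture, which implies Conjecture \ref{sendov}. Their arguments are analytic for $n \geq 2048$ and $n \geq 100001$ respectively, and computer-assisted in lower degrees. Both use two different integral estimates and three real parameters; in \cite{bouthat-fallat} the high degree case is split into four parameter regions.
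\end{itemize}

The last two approaches reach all degrees, which ours does not. For high degrees, however, we need only one integral estimate and one parameter. We use no polar inequality, no defect estimate and no division into regions.

As in \cite{tao}, we write averages as expectations. Put $m \coloneqq n-1$. Let $\lambda$ be uniformly distributed on the $n$ zeroes of $f$, and $\zeta$ on the $m$ zeroes $\zeta_1,\dots,\zeta_m$ of $f'$, both counted with multiplicity. By hypothesis $|\zeta| \geq 1$, so that
$$ s \coloneqq \E |\zeta|^{-2} \in (0,1]. $$

\begin{lemma}[Basic estimates]\label{basic}\
\begin{itemize}
\item[(i)] (Common centroid) The means $\E\lambda$ and $\E\zeta$ are equal; call their value $c$.
\item[(ii)] (Second moments) For every $z \in \C$, both $\E|z-\lambda|^2$ and $\E|z-\zeta|^2$ are at most $1+|z-c|^2$.
\item[(iii)] (Size of $f$ and $f'(0)$) For every $z \in \C$ we have
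\begin{equation}\label{f-size}
|f(z)|^2 \leq (1+|z-c|^2)^n.
\end{equation}
Moreover,
\begin{equation}\label{fp-size}
n^2 s^{-m} \leq |f'(0)|^2 \leq e\,(1+|c|^2)^m.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For (i), compare the second coefficients of $f$ and $f'/n$. For (ii), let $\eta$ be $\lambda$ or $\zeta$, so that $\E|z-\eta|^2 = \E|\eta-c|^2 + |z-c|^2$. By the Gauss--Lucas theorem, $\eta$ takes values in a closed disk of radius $1$. Taking $z$ to be its centre shows that $\E|\eta-c|^2 \leq 1$, and (ii) follows.

Part (iii) consists of three applications of the arithmetic--geometric mean (AM--GM) inequality. First, $|f(z)|^2 \leq (\E|z-\lambda|^2)^n$. Second, $n^2/|f'(0)|^2 = \prod_j |\zeta_j|^{-2} \leq s^m$. Third, $|f'(0)|$ is the product of the moduli of the $m$ non-zero zeroes of $f$, so $|f'(0)|^2 \leq (\frac{n}{m}\E|\lambda|^2)^m$. Now use (ii) and $(n/m)^m < e$.
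\end{proof}

The proof is built around the \emph{weighted centroid} $w$ and the parameter $\rho$ given by
\begin{equation}\label{w-def}
w \coloneqq \frac{1}{s}\, \E \frac{\zeta}{|\zeta|^2}, \qquad \rho \coloneqq s|w|^2.
\end{equation}
Since $\E(1/\zeta) = s\overline{w}$, expanding the square gives
\begin{equation}\label{square}
\E \left|1-\frac{z}{\zeta}\right|^2 = 1-\rho + s|z-w|^2 \qquad (z \in \C).
\end{equation}
By AM--GM the left-hand side bounds $|f'(z)/f'(0)|^{2/m}$, and $w$ is the point at which this bound is smallest. Setting $z=w$ shows that $0 \leq \rho \leq 1$, and that $\rho=1$ only if every $\zeta_j$ equals $w$. Examples \ref{ex-1} and \ref{ex-2} have $\rho=1$ and $\rho=0$ respectively.

Our first step is a pair of bounds in which $s$ and $c$ no longer appear.

\begin{theorem}[Upper bounds]\label{upper}\
\begin{itemize}
\item[(i)] We have $(1-\rho)^m \leq e/n^2$. In particular $\rho>0$ and $w \neq 0$.
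\item[(ii)] The quantity
\begin{equation}\label{A-def}
A \coloneqq n\rho\, \frac{f(w)}{w f'(0)}
\end{equation}
satisfies $|A| \leq \sqrt{\rho}$.
\end{itemize}
\end{theorem}

This is proved in Section \ref{upper-sec}. Part (i) makes $m\rho$ at least of order $\log n$, and part (ii) gives $|1-A| \geq (1-\rho)/2$. In Section \ref{integral-sec} we integrate $f'$ from $0$ to $w$, and find that $|1-A|$ is a small multiple of $1-\rho$ whenever $m\rho$ is large. This forces $\rho=1$, as we check in Section \ref{contra-sec}.

\subsection{Attribution}

Several of the ingredients are known. Working with the reciprocals $1/\zeta_j$, and integrating a differential identity for $f'$ along a segment, is the method of \cite{mazur}, \cite{tao-digest}. A form of \eqref{f-size} is \cite[Lemma 1]{degot}. The bounds \eqref{fp-size} and the weighted Cauchy--Schwarz inequality \eqref{cs} below appear, in another normalisation, in \cite[\S 2]{bouthat-fallat} and \cite[\S 3]{zhang-borcea}. The idea of centring the reciprocals, so that the error is proportional to their variance, comes from \cite{zhang-quadratic} and is also used in those two papers; our identity \eqref{ode} is a variant of theirs.

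What we believe to be new is the use of the endpoint $w$, and the one-parameter estimates of Theorems \ref{upper} and \ref{integral} that result from it. The high degree arguments in these works integrate to the centre of the disk or to the ordinary centroid $c$. (Bouthat and Fallat do let the endpoint vary in the computer-assisted part of their proof.)

\section{Control of the weighted centroid}\label{upper-sec}

To prove Theorem \ref{upper}, we first compare $w$ with $c$. The weight $1-|\zeta|^{-2}$ is non-negative and has mean $1-s$. By Cauchy--Schwarz and Lemma \ref{basic}(ii),
\begin{equation}\label{cs}
|c-sw|^2 = \left|\E (1-|\zeta|^{-2})\zeta\right|^2 \leq (1-s)(\E|\zeta|^2-1) \leq (1-s)|c|^2.
\end{equation}
Since $|c-sw|^2-(1-s)|c|^2 = s\left(|w-c|^2-(1-s)|w|^2\right)$, this says that
\begin{equation}\label{close}
|w-c| \leq y|w|, \qquad \text{where } y \coloneqq \sqrt{1-s}.
\end{equation}

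\subsection{Proof of (i)}
By \eqref{close} we have $|c| \leq (1+y)|w|$, and hence
$$ (1-\rho)\, s(1+|c|^2) \leq (1-\rho)\left(1-y^2+\rho(1+y)^2\right) = 1-\left(\rho-(1-\rho)y\right)^2 \leq 1. $$
On the other hand, \eqref{fp-size} gives $n^2 \leq e\,(s(1+|c|^2))^m$. Multiplying by $(1-\rho)^m$, we obtain $n^2(1-\rho)^m \leq e$.

\subsection{Proof of (ii)}
By \eqref{close} again,
$$ s(1+|w-c|^2) \leq s+(1-s)\rho \leq 1. $$
Thus \eqref{f-size} gives $|f(w)|^2 \leq s^{-n}$. With the lower bound in \eqref{fp-size}, this yields
$$ |A|^2 = \frac{\rho^2}{|w|^2} \cdot \frac{n^2 |f(w)|^2}{|f'(0)|^2} \leq \frac{\rho^2}{s|w|^2} = \rho. $$
This proves Theorem \ref{upper}.

\section{Integrating to the weighted centroid}\label{integral-sec}

The second estimate does not depend on the location of the zeroes of $f$.

\begin{theorem}[Value at the weighted centroid]\label{integral}
If $0<\rho<1$, then
$$ |1-A| \leq (1-\rho)\left( (1-\rho)^{m/2} + \frac{7}{m\rho} \right). $$
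\end{theorem}

\begin{proof}
Put $x_j \coloneqq w/\zeta_j$ and $\delta_j \coloneqq x_j-\rho$. By \eqref{w-def}, both $x_j$ and $|x_j|^2$ have mean $\rho$, so
\begin{equation}\label{moments}
\sum_j \delta_j = 0, \qquad \sum_j |\delta_j|^2 = m\rho(1-\rho).
\end{equation}
For $0 \leq t \leq 1$, set
$$ P(t) \coloneqq \frac{f'(tw)}{f'(0)} = \prod_{k}(1-tx_k), \qquad P_j(t) \coloneqq \prod_{k \neq j}(1-tx_k). $$
As $f(0)=0$, we have $A = n\rho\int_0^1 P(t)\,dt$.

We have $P' = -\sum_j x_jP_j$, and
$$ (1-\rho t)x_j = \rho(1-tx_j)+\delta_j, \qquad 1-\rho t = (1-tx_j)+t\delta_j. $$
Multiply the first of these identities by $P_j$ and the second by $\delta_jP_j$, and sum over $j$. Since $\sum_j \delta_j=0$, we get
$$ (1-\rho t)P' = -m\rho P - \sum_j \delta_jP_j, \qquad (1-\rho t)\sum_j \delta_jP_j = t\sum_j \delta_j^2P_j. $$
Therefore
\begin{equation}\label{ode}
\frac{d}{dt}\bigl((1-\rho t)P\bigr) + n\rho P = -\frac{t}{1-\rho t}\sum_j \delta_j^2 P_j,
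\end{equation}
and integration over $[0,1]$ gives
\begin{equation}\label{integrated}
1-A = (1-\rho)P(1) + \int_0^1 \frac{t}{1-\rho t}\sum_j \delta_j^2 P_j(t)\,dt.
\end{equation}

By \eqref{square} with $z=tw$,
$$ \frac{1}{m}\sum_k |1-tx_k|^2 = 1-\rho+\rho(1-t)^2 \leq 1-\rho t. $$
Hence AM--GM gives $|P(1)| \leq (1-\rho)^{m/2}$, and also
$$ |P_j(t)| \leq \left(\frac{m(1-\rho t)}{m-1}\right)^{(m-1)/2} \leq \sqrt{e}\,(1-\rho t)^{(m-1)/2}. $$
By \eqref{moments}, the integral in \eqref{integrated} therefore has modulus at most
$$ \sqrt{e}\, m\rho(1-\rho) \int_0^{1/\rho} t(1-\rho t)^{(m-3)/2}\,dt = \frac{4\sqrt{e}\,m^2}{m^2-1} \cdot \frac{1-\rho}{m\rho}. $$
The first factor on the right is less than $7$ for $m \geq 5$, which proves the theorem.
\end{proof}

\section{Reaching a contradiction}\label{contra-sec}

We now prove Theorem \ref{main-rigid}. We know that $\rho>0$; suppose that $\rho<1$. By Theorem \ref{upper}(ii),
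$$ |1-A| \geq 1-\sqrt{\rho} = \frac{1-\rho}{1+\sqrt{\rho}}. $$
Comparing this with Theorem \ref{integral}, and using Theorem \ref{upper}(i), we obtain
\begin{equation}\label{final}
1 \leq (1+\sqrt{\rho})\left(\frac{\sqrt{e}}{n} + \frac{7}{m\rho}\right).
\end{equation}
Put $L \coloneqq 2\log n-1$. Theorem \ref{upper}(i) also gives $(1-\rho)^{-1} \geq e^{L/m} \geq 1+L/m$, and so
$$ \frac{1}{m\rho} \leq \frac{1}{L}+\frac{1}{m}. $$
The right-hand side of \eqref{final} is thus $O(1/\log n)$, which is absurd for large $n$. Explicitly, for $n \geq 200$ we have $L>9.5$ and $m \geq 199$, whence $m\rho>9$ and $m\sqrt{\rho} > 3\sqrt{m} > 42$. Then \eqref{final} gives the contradiction
$$ 1 \leq \frac{2\sqrt{e}}{n} + \frac{7}{m\rho} + \frac{7}{m\sqrt{\rho}} < \frac{1}{50}+\frac{7}{9}+\frac{1}{6} < 1. $$

Hence $\rho=1$, and by \eqref{square} every $\zeta_j$ equals $w$. It follows that $f(z) = (z-w)^n-(-w)^n$, that $c=w$, and that $|w| \geq 1$. Every zero of $f$ lies at distance $|w|$ from $c$, so Lemma \ref{basic}(ii) with $z=c$ gives $|w| \leq 1$. This proves Theorem \ref{main-rigid}, and with it Theorem \ref{main}. \qed

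\begin{remark}[The case of equality]
Let $f,\lambda_0$ be as in Conjecture \ref{sendov} with $n \geq 200$, and suppose that the open disk $D(\lambda_0,1)$ contains no zero of $f'$. By Theorem \ref{main-rigid}, the zeroes of $f$ form a regular $n$-gon of circumradius $1$ about some point $z_0$. Their mean squared modulus is $1+|z_0|^2$, so $z_0=0$. Thus $|\lambda_0|=1$ and $f$ is a multiple of $z^n-\lambda_0^n$. This is the conjecture of Phelps and Rodriguez \cite{phelps} for $n \geq 200$; see \cite{tao-digest} for all degrees.
\end{remark}

\begin{remark}[Borcea's variance conjecture]
The disk containing the zeroes was used only to show that $\E|\lambda-c|^2 \leq 1$ and $\E|\zeta-c|^2 \leq 1$. Schoenberg's inequality, proved by Pereira \cite{pereira} and Malamud \cite{malamud}, states that $\E|\zeta-c|^2 \leq \frac{n-2}{n-1}\E|\lambda-c|^2$ for every polynomial of degree $n \geq 2$. So the first bound implies the second. After rescaling, our proof shows that for $n \geq 200$ each zero of a polynomial lies within distance $(\E|\lambda-c|^2)^{1/2}$ of a critical point. This is the theorem of \cite{bouthat-fallat}, \cite{zhang-borcea} in those degrees.
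\end{remark}

\end{document}
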